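\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
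\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Plus/minus universal norms and growth numbers]{Plus/minus universal norms and\\ Mazur's growth number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve, $p\geq5$ a prime of good reduction and $K$ an imaginary quadratic field. Mazur's growth number conjecture predicts that the Selmer corank of $E$ is bounded in every $\Z_p$-extension of $K$ other than the anticyclotomic one. We deduce this, in arbitrary rank and for all $K$ with $L(E^K,1)\neq0$ at once, from a condition on $E$ over $\Q$ that can be certified by a finite computation. The prime $p$ may be ordinary, or supersingular and split in $K$. In the second case, and in analytic rank one, we show with no further hypothesis that the growth rate $p^n+O(1)$ can occur only in the anticyclotomic tower. When the signed Iwasawa invariants are minimal, and under mild conditions on $p$, we determine the corank over every finite layer of the $\Z_p^2$-extension of $K$.
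\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$, of conductor $N$, and a prime $p\geq5$ that does not divide $N$. For a number field $F$ let $s(F)$ be the $\Z_p$-corank of $\Sel_{p^\infty}(E/F)$. Let $K$ be an imaginary quadratic field, $E^K$ the corresponding twist of $E$, and $K_\infty=\bigcup_nK_n$ any one of the uncountably many $\Z_p$-extensions of $K$. The \emph{growth number conjecture} of Mazur (\cite[\S18]{Maz}; for versions allowing supersingular $p$ see \cite[Conjecture 2.1]{Ber2} and \cite[Conjecture 2.17]{KMS}) predicts that $s(K_n)$ is bounded unless $K_\infty$ is anticyclotomic and $E/K$ has root number $-1$.

The anticyclotomic tower is accessible through CM points (\cite{Ber1}, \cite{CV}, \cite{NekCM}). In particular, at supersingular primes that split in $K$, Longo and Vigni used plus/minus Heegner points to prove that $s(K_n)=p^n+O(1)$ under the Heegner hypothesis (\cite{LV}). Our subject is the rest of the conjecture:
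\begin{equation}\tag{M}\label{M}
\text{$s(K_n)$ is bounded for every $\Z_p$-extension $K_\infty/K$ that is not anticyclotomic.}
\end{equation}
Boundedness is known in the cyclotomic tower (\cite{Kato}); for the towers ramified at a single prime see \cite{Xu}. Criteria covering all towers are given in \cite{GHKL} and \cite{KL}; see also \cite{Lim} and \cite{Ray}. Kundu and Lei point out two limits of the known methods for curves without complex multiplication. They require $s(K)\leq1$, and they do not reach curves of positive rank at supersingular primes. In the setting of \cite{LV}, Kleine, Matar and Sujatha construct examples with at most three towers of unbounded rank, but their method does not verify the conjecture in any example of root number $-1$ (\cite{KMS}). We go beyond both limits.

Put $r:=s(\Q)$ and $\Lambda:=\Z_p[\![X]\!]$. If $p$ is supersingular, let $f^\pm=f^\pm_E\in\Lambda$ be characteristic power series of the duals of Kobayashi's plus/minus Selmer groups over the cyclotomic $\Z_p$-extension $\Q_\infty$ of $\Q$. If $p$ is ordinary, let $f^+=f^-$ be a characteristic power series of the dual of $\Sel_{p^\infty}(E/\Q_\infty)$. These series are divisible by $X^r$. Write $c^\pm$ for the coefficient of $X^r$ in $f^\pm$.

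\begin{assumption}\label{ass1}
At least one of $c^+$, $c^-$ is non-zero.
\end{assumption}

This is expected to hold always. For ordinary $p$ it follows from the finiteness of the $p$-primary Shafarevich--Tate group and the non-degeneracy of the $p$-adic height. For supersingular $p$ it is predicted by the $p$-adic Birch and Swinnerton-Dyer conjecture of \cite{BPR}, and it is a theorem in analytic rank one (Proposition \ref{rank-one-prop}). To obtain all of \eqref{M} we use a stronger condition, which says nothing new when $p$ is ordinary.

\begin{assumption}\label{ass2}
Both $c^+$ and $c^-$ are non-zero, and $\ord_p(c^+)\equiv\ord_p(c^-)\pmod2$.
\end{assumption}

For instance, Assumption \ref{ass2} holds if both series have $\mu$-invariant $0$ and $\lambda$-invariant $r$. Neither assumption involves $K$, and both can be certified from finitely many modular symbols together with $r$ independent rational points (Remark \ref{check-rem}). The main result, contained in Theorem \ref{K-thm}, is the following.

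\begin{theorem}\label{main}
Suppose that $(E,p)$ satisfies Assumption \ref{ass2}. Let $K$ be an imaginary quadratic field with $L(E^K,1)\neq0$; if $p$ is supersingular, suppose that $p$ splits in $K$. Then \eqref{M} holds.
\end{theorem}

There is no restriction on the rank of $E$, on the image of its Galois representation, on the class number of $K$ or on the splitting of the primes dividing $N$. If $E/\Q$ has root number $-1$, one computation over $\Q$ thus proves \eqref{M} for $100\%$ of the fields satisfying the modified Heegner hypothesis of \cite{LV} (Corollary \ref{density-coro}).

In analytic rank one, half of the conclusion needs no assumption on $f^\pm$.

\begin{theorem}\label{half-intro}
Suppose that $p$ is supersingular for $E$ and split in $K$, and that $L(E/K,s)$ has a simple zero at $s=1$. Let $K_\infty/K$ be a $\Z_p$-extension that is not anticyclotomic. Then $s(K_n)=s(K_{n-1})$ either for all large even $n$ or for all large odd $n$, and
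\[ s(K_n)\leq\frac{p}{p+1}\,p^n+O(1). \]
\end{theorem}

In this situation, therefore, the growth formula of \cite{LV} holds in no tower other than the anticyclotomic one. Moreover, in any other tower a formula $s(K_n)=cp^n+O(1)$ can hold only with Mazur's value $c=0$.

When the signed invariants are as small as root number $-1$ allows, there is an exact formula. Let $\tilde K$ be the $\Z_p^2$-extension of $K$ and $K^{\rm ac}\subset\tilde K$ the anticyclotomic $\Z_p$-extension.

\begin{theorem}\label{exact-intro}
Suppose that $p$ is supersingular for $E$, splits in $K$ and does not divide the class number of $K$, and that $E(K_v)[p]=0$ for all $v\,|\,N$. If $f^\pm_Ef^\pm_{E^K}\in X\Lambda^\times$ for both signs, then
\[ s(F)=[F\cap K^{\rm ac}:K] \]
for every finite extension $F$ of $K$ inside $\tilde K$.
\end{theorem}

Theorems \ref{main} and \ref{half-intro} are deduced from a result on $\Z_p$-extensions of arbitrary number fields (Theorem \ref{general-thm}), whose proof runs as follows. Unbounded growth produces an Iwasawa cohomology class satisfying ordinary or signed local conditions, with a non-zero bottom class $x$. The hypothesis on $E^K$ forces $x$ to be defined over $\Q$. The tower does not descend to $\Q$, but the reduction of our class modulo $X^2$ can be corestricted, and the outcome is a first-order \emph{cyclotomic} deformation of $x$. At a supersingular prime, the signs imposed at the two places above $p$ may differ. The corestricted class then satisfies neither the plus nor the minus condition, but a linear combination of the two. If $a$ and $b$ measure the ramification of $K_\infty$ at these places, we obtain
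\[ ac^++bc^-=0\qquad\text{or}\qquad ac^-+bc^+=0. \]
The signs differ only when $\ord_p(a/b)$ is odd, and then Assumption \ref{ass2} rules out both equations.

Several ingredients are due to others. The link between universal norms and degenerate $p$-adic heights is classical (\cite{MT}, \cite{PR}, \cite{NekSC}), and the ordinary case of our argument is a form of the functoriality of these heights. The local points of Section \ref{local-sec} are those of Kobayashi (\cite{Kob}), as extended to unramified base fields in \cite{Kim} and \cite{KO}. Growth of $s(K_n)$ along even and odd layers separately was studied by Iovita and Pollack (\cite{IP}). We also use the comparison of the two Coleman maps due to Kurihara and Pollack (\cite{KP}). For exact rank formulas in ordinary anticyclotomic towers, see \cite{MN}.

We do not prove \eqref{M} in general. The method gives nothing when $E$ and $E^K$ both have positive Selmer corank. The congruence in Assumption \ref{ass2} is also not expected to hold always; when only this congruence fails, two explicit towers remain undecided.

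\section{$\Z_p$-extensions and Selmer groups}

This section fixes notation for an arbitrary number field $F$ and $\Z_p$-extension $F_\infty=\bigcup_nF_n$.

\subsection{The invariants of a $\Z_p$-extension}\label{slopes-subsec}

Choose a continuous surjection $\rho:G_F\to\Z_p$ with kernel $G_{F_\infty}$. Let $\Lambda_\rho$ be $\Lambda$ with $g\in G_F$ acting as multiplication by $(1+X)^{\rho(g)}$, and let $R:=\Lambda[1/p]$, a principal ideal domain. Write $\Phi_n$ for the $p^n$-th cyclotomic polynomial. For any homomorphism $\psi$ from a Galois group to $\Z_p$, let $D_\psi$ be $\Q_p[X]/(X^2)$ with $g$ acting as $1+\psi(g)X$. Thus $D_\rho=\Lambda_\rho[1/p]/(X^2)$.

Let $G\simeq\Z_p^2$ be the Galois group of the maximal abelian pro-$p$ extension of $\Q_p$. This extension is the composite of the unramified and the cyclotomic $\Z_p$-extensions. Fix a topological generator $\gamma$ of the inertia subgroup of $G$, and let $\kappa:G_\Q\to\Z_p$ be the character cutting out $\Q_\infty$ with $\kappa(\gamma)=1$. As $\Q$ has only one $\Z_p$-extension, there is $A(\rho)\in\Z_p$ such that
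\[ \rho\circ\Ver=A(\rho)\kappa, \]
where $\Ver:G_\Q^{\rm ab}\to G_F^{\rm ab}$ is the transfer.

If $p$ splits completely in $F$, then for $v\,|\,p$ the restriction $\rho_v$ of $\rho$ to $G_{F_v}=G_{\Q_p}$ factors through $G$. Setting $a_v:=\rho_v(\gamma)$, we have
\begin{equation}\label{A-eq}
A(\rho)=\sum_{v|p}a_v.
\end{equation}

Suppose that $F=K$ is imaginary quadratic, and let $\bar\rho$ be the conjugate of $\rho$. The restriction of $\rho\circ\Ver$ to $G_K$ is $\rho+\bar\rho$, so $A(\rho)=0$ if and only if $K_\infty=K^{\rm ac}$. If $p=\p\bar\p$ splits, then $(a_\p:a_{\bar\p})\in\mathbb P^1(\Q_p)$ determines $K_\infty$, because $K$ has no unramified $\Z_p$-extension.

\subsection{Classical Selmer groups}

Let $T$ be the $p$-adic Tate module of $E$ and $V:=T\otimes\Q_p$. Let $S$ be a finite set of places of $\Q$ containing $\infty$, the primes dividing $Np$ and those ramified in $F$. Write $H^i_S(F,\cdot)$ for the cohomology of the Galois group of the maximal extension of $F$ unramified outside $S$.

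The cohomology of $V$ over a finite extension of $\Q_\ell$ vanishes for $\ell\neq p$. Accordingly, for a representation $W$ of finite image and unramified outside $S$, we let $\Sel(F,V\otimes W)$ consist of the classes in $H^1_S(F,V\otimes W)$ that lie in the Bloch--Kato subspace $H^1_f$ at every $v\,|\,p$. It is independent of $S$, and $\dim\Sel(F,V)=s(F)$. For $n\geq1$ put
\[ W_n:=\Lambda_\rho[1/p]\big/\bigl(\Phi_n(1+X)\bigr),\qquad m_n:=\dim_{W_n}\Sel(F,V\otimes W_n). \]
Shapiro's lemma gives
\begin{equation}\label{jump-eq}
s(F_n)-s(F_{n-1})=(p^n-p^{n-1})\,m_n.
\end{equation}

\section{Local conditions and Coleman maps}\label{local-sec}

We describe $H^1_f$ by linear equations that make sense in all towers simultaneously.

\subsection{Ordinary primes}\label{ord-subsec}

Suppose that $p$ is ordinary, and let $T'$ and $V'$ be the unramified rank one quotients of $T$ and $V$ over $\Q_p$. Let $L/\Q_p$ be finite. The unit root of Frobenius is not a root of unity, so $H^0(L,V')=0$; local duality gives $H^2(L,V')=0$. Moreover
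\begin{equation}\label{ord-eq}
H^1_f(L,V)=\ker\bigl(H^1(L,V)\longrightarrow H^1(L,V')\bigr)
\end{equation}
(see \cite[\S2]{Gr}). By Shapiro's lemma, the same holds after twisting by a representation of finite image.

\subsection{Local points at supersingular primes}

For the rest of this section $p$ is supersingular, so that $a_p(E)=0$. Let $\hat E$ be the formal group of $E$ over $\Z_p$, and write $\hat E(L)$ for its points in the maximal ideal of $L$. Let $k/\Q_p$ be unramified of $p$-power degree, and let $k_n$ be the $n$-th layer of its cyclotomic $\Z_p$-extension. We recall the construction of \cite[\S8]{Kob}, \cite{Kim} and \cite{KO}.

\begin{lemma}\label{points-lemma}
There are points $e_n\in\hat E(k_n)$, for $n\geq0$, such that
\begin{enumerate}
\item $\tr_{k_n/k_{n-1}}(e_n)=-e_{n-2}$ for $n\geq2$;
\item each of $\tr_{k_0/\Q_p}(e_0)$ and $\tr_{k_1/\Q_p}(e_1)$ generates the $\Z_p$-module $\hat E(\Q_p)$.
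\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the Frobenius of $k$. The logarithm $\log$ of $\hat E$ has Honda type $p+\varphi^2$ (\cite{Honda}). For a Teichm\"uller unit $b\in k$, the series
\[ \ell_b(Y):=\sum_{i\geq0}(-p)^{-i}\bigl((Y+b)^{p^{2i}}-b^{p^{2i}}\bigr) \]
converges on the open unit disc. Since $(Y^{p^2}+b^{p^2})^{p^{2i}}\equiv(Y+b)^{p^{2i+2}}\pmod{p^{2i+1}}$, we have $\ell_b^{\varphi^2}(Y^{p^2})+p\ell_b(Y)\in p\cO_k[\![Y]\!]$. By the functional equation lemma (\cite[\S2.2]{Haz}), $\ell_b=\log\circ h$ for some $h\in Y\cO_k[\![Y]\!]$.

Choose $b$ so that $t:=\tr_{k/\Q_p}(b)$ is a unit, and put $b_m:=\varphi^{-m}(b)$. Let $(\zeta_m)$ be a compatible system of primitive $p^m$-th roots of unity, with $\zeta_m=1$ for $m\leq0$. For $m\in\Z$ set
\[ \lambda_m:=\sum_{i\geq0}(-p)^{-i}b_{m-2i}(\zeta_{m-2i}-1)-\sum_{i\geq1}(-p)^ib_{m+2i}. \]
The first sum is $\ell_{b_m}\bigl(b_m(\zeta_m-1)\bigr)$ and the second lies in $p\cO_k=\log\hat E(k)$. Hence $\lambda_m=\log d_m$ for some $d_m\in\hat E(k(\zeta_m))$. The logarithm is injective on this group, because the non-zero points of $\hat E[p]$ have valuation $1/(p^2-1)$.

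From the definition, $\lambda_m=b_m\zeta_m-\lambda_{m-2}/p$. For $m\geq2$ it follows that the trace of $d_m$ to $k(\zeta_{m-1})$ is $-d_{m-2}$. Furthermore
\[ \tr_{k/\Q_p}(\lambda_0)=\tr_{k/\Q_p}(\lambda_{-1})=\frac{pt}{1+p},\qquad\tr_{k(\zeta_1)/\Q_p}(\lambda_1)=-t-\frac{(p-1)t}{1+p}=\frac{-2pt}{1+p}, \]
and these numbers generate $p\Z_p=\log\hat E(\Q_p)$. Put $e_n:=\tr_{k(\zeta_{n+1})/k_n}(d_{n+1})$. Then (1) holds, and so does (2) since $\tr_{k_1/k}(e_1)=-(p-1)d_0$.
\end{proof}

\subsection{Plus/minus Coleman maps in two variables}

Let $\Omega:=\Z_p[\![G]\!]$, with its tautological Galois action, and $\bH:=H^1(\Q_p,T\otimes\Omega)$. Since $E[p]$ is irreducible over $\Q_p$, its $H^0$ and $H^2$ vanish and its $H^1$ has dimension $2$. The functor $M\mapsto H^1(\Q_p,T\otimes M)$ on profinite $\Omega$-modules is therefore exact, and it commutes with inverse limits. Consequently $\bH$ is free of rank $2$ over $\Omega$, and
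\begin{equation}\label{base-eq}
H^1(\Q_p,T\otimes M)=\bH\otimes_\Omega M
\end{equation}
functorially in $M$. Inverting $p$, we get the same for finite-dimensional $\Q_p$-representations $M$ of $G$. Thus a linear form $\bH\to\Omega$ induces maps $H^1(\Q_p,T\otimes M)\to M$ that are natural in $M$; we denote them by the same symbol.

A character $\chi$ of $G$ of finite order has \emph{level} $j$ if $\chi(\gamma)$ has order $p^j$. For $\epsilon\in\{\pm\}$, call $\chi$ \emph{$\epsilon$-admissible} if $j=0$ or $(-1)^j=\epsilon$.

\begin{proposition}\label{col-prop}
There are $\Omega$-linear maps $\Col^+,\Col^-,\Theta:\bH\to\Omega$, the first two surjective, such that
\begin{enumerate}
\item if $\chi$ is $\epsilon$-admissible, the kernel of $\Col^\epsilon$ on $H^1(\Q_p,V\otimes\chi)$ is $H^1_f(\Q_p,V\otimes\chi)$;
\item $\Col^+-\Col^-=(\gamma-1)\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
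Fix $\epsilon$. For $k$ as above and $(-1)^n=\epsilon$, let $C_{k,n}$ be the set of $y\in\bH$ with the following two properties. The image $y(\mathbf 1)$ of $y$ in $H^1(\Q_p,T)$ is not divisible by $p$, and $y(\chi)\in H^1_f$ for every $\epsilon$-admissible character $\chi$ of $\Gal(k_n/\Q_p)$. We show that $C_{k,n}\neq\emptyset$.

View $e_n$ in $H^1(k_n,T)=\bH\otimes_\Omega\Z_p[\Gal(k_n/\Q_p)]$ by the Kummer map, and put
\[ \eta:=\prod_{\substack{1\leq j\leq n\\ j\not\equiv n\ (2)}}\Phi_j(\gamma),\qquad\omega:=(\gamma^{p^n}-1)/\eta. \]
For $j$ occurring in this product, Lemma \ref{points-lemma} gives $\tr_{k_n/k_j}(e_n)\in\hat E(k_{j-1})$. So the components of $e_n$ of level $j$ vanish, and $\omega e_n=0$. The annihilator of $\omega$ in the group ring is generated by $\eta$, hence $e_n$ is the image of $\eta y$ for some $y\in\bH$. If $\chi$ is $\epsilon$-admissible, then $\chi(\eta)\neq0$ and so $y(\chi)\in H^1_f$. At the trivial character, with $i\in\{0,1\}$ congruent to $n$ modulo $2$,
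\[ p^{\lfloor n/2\rfloor}y(\mathbf 1)=\tr_{k_n/\Q_p}(e_n)=(-p)^{\lfloor n/2\rfloor}\tr_{k_i/\Q_p}(e_i). \]
Thus $y(\mathbf 1)$ generates $\hat E(\Q_p)$, which is saturated in $H^1(\Q_p,T)$. Hence $y\in C_{k,n}$.

The sets $C_{k,n}$ are compact and decrease as $k$ and $n$ grow, so they have a common element $y^\epsilon$. It is part of a basis of $\bH$. Let $\Col^\epsilon$ be a surjective form with kernel $\Omega y^\epsilon$. Since $H^1_f(\Q_p,V\otimes\chi)$ is a line, (1) follows.

By (1), $\Col^+(y^-)$ vanishes at all unramified characters of finite order, so it lies in $(\gamma-1)\Omega$. Hence $\Col^+\equiv u\Col^-$ modulo $\gamma-1$ for some $u\in\Omega$, and $u$ is a unit by surjectivity. Replacing $\Col^-$ with $u\Col^-$ gives (2).
\end{proof}

\section{The cyclotomic tower over $\Q$}

Here we translate Assumption \ref{ass1} into a description of the first-order cyclotomic deformations of Selmer classes.

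\subsection{Characteristic power series}

Put $H^i_{\rm cyc}:=H^i_S(\Q,T\otimes\Lambda_\kappa)$, and let $\cO$ be the localization of $\Lambda$ at the prime $(X)$. By \cite[Theorem 12.4]{Kato}, $H^2_{\rm cyc}$ is torsion and $H^1_{\rm cyc}$ is torsion-free of rank one; it is free if $p$ is supersingular. Let $z$ be a basis of $H^1_{\rm cyc}$ in the supersingular case and of $H^1_{\rm cyc}\otimes\cO$ in the ordinary case. Its image $z_0\in H^1_S(\Q,V)$ is non-zero.

Let $\cX^0$ be the dual of the fine Selmer group over $\Q_\infty$, and let $f^0$ be a characteristic power series of $\cX^0$. By Poitou--Tate duality, $\cX^0$ is the kernel of localization on $H^2_{\rm cyc}$. As $H^2(\Q_\ell,V)=0$ for all $\ell$, we have $\cX^0\otimes\cO=H^2_{\rm cyc}\otimes\cO$.

Suppose first that $p$ is supersingular, and put $g^\pm:=\Col^\pm(z)\in\Lambda$.

\begin{lemma}\label{kob-lemma}
The series $f^\pm$ equals $f^0g^\pm$ up to a unit of $\Lambda$. The form $\Theta$ does not vanish on $H^1_f(\Q_p,V)$.
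\end{lemma}

\begin{proof}
Kobayashi's maps $H^1(\Q_p,T\otimes\Lambda_\kappa)\to\Lambda$ are surjective, and their kernels are the annihilators of the plus/minus local points (\cite[Theorem 6.2]{Kob}). After tensoring with $\Q_p$, the points of sign $\epsilon$ contain the full $\chi$-part of the local points for each $\epsilon$-admissible cyclotomic character $\chi$. Since $H^1_f$ is its own orthogonal complement, an element of the kernel of sign $\epsilon$ specializes into $H^1_f$ at all these $\chi$. It is therefore killed by $\Col^\epsilon$. So our maps agree with Kobayashi's up to units.

The first claim now follows from the exact sequence
\[ 0\longrightarrow H^1_{\rm cyc}\xrightarrow{\ \Col^\pm\ }\Lambda\longrightarrow\cX^\pm\longrightarrow\cX^0\longrightarrow0 \]
of \cite[\S7]{Kob}, where $\cX^\pm$ is the dual of the signed Selmer group. By \cite[Proposition 1.2]{KP}, the cokernel of $(\Col^+,\Col^-):H^1(\Q_p,T\otimes\Lambda_\kappa)\to\Lambda^2$ is $\Lambda/(X)$. As $\Col^+-\Col^-=X\Theta$, the map $(\Col^+,\Theta)$ is an isomorphism. Reducing it modulo $X$ gives the second claim.
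\end{proof}

From now on we normalize $f^\pm:=f^0g^\pm$. This does not affect Assumptions \ref{ass1} and \ref{ass2}, and it fixes the ratio $(c^+:c^-)$.

Suppose next that $p$ is ordinary. By \S\ref{ord-subsec}, the module $H^1(\Q_p,T'\otimes\Lambda_\kappa)\otimes\cO$ is free of rank one over $\cO$. Its reductions modulo $X$ and $X^2$ are $H^1(\Q_p,V')$ and $H^1(\Q_p,V'\otimes D_\kappa)$. Choose a basis, and write $\Col^+=\Col^-$ for the resulting maps to $\cO$, $\cO/(X)$ and $\cO/(X^2)$ induced by $T\to T'$. Put $g^\pm:=\Col^\pm(z)$. The Poitou--Tate sequence (\cite[\S17.13]{Kato}) shows that $f^\pm=f^0g^\pm$ up to $\cO^\times$, and we scale the basis so that equality holds.

In both cases
\begin{equation}\label{sel-eq}
\Sel(\Q,V)=\ker\bigl(\Col^\pm:H^1_S(\Q,V)\longrightarrow\Q_p\bigr).
\end{equation}

\subsection{First-order deformations}

\begin{proposition}\label{deform-prop}
Suppose that Assumption \ref{ass1} holds. Let $\tilde x\in H^1_S(\Q,V\otimes D_\kappa)$ be a class whose reduction $x\in H^1_S(\Q,V)$ is a non-zero element of $\Sel(\Q,V)$. Then $x\in\Q_pz_0$, and there is $u\in\Q_p^\times$ such that
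\[ \Col^+(\tilde x)=uc^+X,\qquad\Col^-(\tilde x)=uc^-X. \]
\end{proposition}

\begin{proof}
Let $B:=H^2_{\rm cyc}\otimes\cO$ and $r_0:=\dim H^2_S(\Q,V)=\dim B/XB$. The length of $B$ is $\ord_X(f^0)$, so $\ord_X(f^0)\geq r_0$. By the Euler characteristic formula $\dim H^1_S(\Q,V)=r_0+1$, whence $r\leq r_0+1$. Choose $\epsilon$ with $c^\epsilon\neq0$, so that
\begin{equation}\label{ord-sum-eq}
\ord_X(f^0)+\ord_X(g^\epsilon)\leq r\leq r_0+1.
\end{equation}
If $\ord_X(f^0)>r_0$, then $r=r_0+1$ and $g^\epsilon(0)\neq0$. The first equality puts $z_0$ in $\Sel(\Q,V)$, and then the second contradicts \eqref{sel-eq}. Thus $\ord_X(f^0)=r_0$, that is, $XB=0$.

Consider the exact sequence
\[ H^1_{\rm cyc}\otimes\cO\longrightarrow H^1_S(\Q,V\otimes D_\kappa)\longrightarrow B[X^2]\longrightarrow0 \]
and the map $\iota:H^1_S(\Q,V)\to H^1_S(\Q,V\otimes D_\kappa)$ induced by $\Q_p\simeq XD_\kappa$. The composite of $\iota$ with the boundary map is the boundary map from $H^1_S(\Q,V)$ onto $B[X]$, and $B[X]=B[X^2]$. Hence
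\[ \tilde x=hz+\iota(y)\qquad\text{with }h\in\cO,\ y\in H^1_S(\Q,V). \]
Reducing modulo $X$ gives $x=h(0)z_0$. So $h(0)\neq0$ and $z_0\in\Sel(\Q,V)$, which means that $g^+(0)=g^-(0)=0$. Now \eqref{ord-sum-eq} forces $r=r_0+1$. Therefore $y\in\Sel(\Q,V)$ and $\Col^\pm(\iota(y))=0$. We conclude that $\Col^\pm(\tilde x)=h(0)(g^\pm)'(0)X$. Finally, $c^\pm$ is the product of $(g^\pm)'(0)$ and the leading coefficient of $f^0$.
\end{proof}

\subsection{Verifying the assumptions}

The next fact is known in various forms (compare \cite{KP}).

\begin{proposition}\label{rank-one-prop}
If $p$ is supersingular and $\rank E(\Q)=r=1$, then Assumption \ref{ass1} holds.
\end{proposition}

\begin{proof}
The image of $H^1_S(\Q,V)$ in $H^1(\Q_p,V)$ is isotropic by global reciprocity. It contains $H^1_f$, which is spanned by any rational point of infinite order, so it equals $H^1_f$. Hence $H^1_S(\Q,V)=\Sel(\Q,V)$ is a line, $H^2_S(\Q,V)=0$ and $f^0(0)\neq0$. The class $z_0$ localizes to a generator of $H^1_f$. By Lemma \ref{kob-lemma}, $c^+-c^-=f^0(0)\Theta(z_0)\neq0$.
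\end{proof}

\begin{remark}\label{check-rem}
Let $L_p^\pm$ be Pollack's $p$-adic $L$-functions (\cite{Pol}) if $p$ is supersingular, and the usual $p$-adic $L$-function if $p$ is ordinary. With matching sign conventions, $f^\pm$ divides $L_p^\pm$ in $R$ (\cite[Theorem 17.4]{Kato}, \cite[Theorem 4.1]{Kob}). So if both $L_p^\pm$ vanish at $X=0$ to order at most $\rank E(\Q)$, then $r=\rank E(\Q)$ and $c^+c^-\neq0$. In the supersingular case $L_p^\pm$ are the images of a single class under the two Coleman maps (\cite[Theorem 6.3]{Kob}). Hence $L_p^+/L_p^-$ and $f^+/f^-$ agree up to $\Lambda^\times$, and the congruence in Assumption \ref{ass2} can be read from the leading coefficients of $L_p^\pm$.
\end{remark}

\section{Corestriction of universal norms}

In this section we prove the following result, in the notation of \S\ref{slopes-subsec} and \eqref{jump-eq}.

\begin{theorem}\label{general-thm}
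Suppose that Assumption \ref{ass1} holds. Let $F$ be a number field with $s(F)=r$, and let $F_\infty/F$ be a $\Z_p$-extension with $A(\rho)\neq0$.
\begin{enumerate}
\item If $p$ is ordinary, then $m_n=0$ for all large $n$.
\item Suppose that $p$ is supersingular and splits completely in $F$. Let $A_0$ and $A_1$ be the sums of the non-zero $a_v$ of even and of odd valuation, respectively. Then $m_n\leq1$ for all large $n$. Moreover,
\begin{itemize}
\item $m_n=0$ for all large even $n$, unless $A_0c^++A_1c^-=0$;
\item $m_n=0$ for all large odd $n$, unless $A_1c^++A_0c^-=0$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Universal norms}

Put $H:=H^1_S(F,T\otimes\Lambda_\rho)[1/p]$. We define a map $\loc:H\to Y$ of finitely generated $R$-modules. In the ordinary case it is the natural map to
\[ Y:=\bigoplus_{v|p}H^1(F_v,T'\otimes\Lambda_\rho)[1/p]. \]

In the supersingular case fix a parity for $n$. Set $\epsilon_v:=(-1)^{n-\ord_p(a_v)}$ if $a_v\neq0$, and $\epsilon_v:=+$ otherwise. For large $n$, the character by which $G_{F_v}$ acts on $W_n$ has level $n-\ord_p(a_v)$ in the first case and level $0$ in the second. It is thus $\epsilon_v$-admissible. We take $Y:=\bigoplus_{v|p}R$ and $\loc:=(\Col^{\epsilon_v})_v$, where $\Lambda_\rho$ is an $\Omega$-module through $\rho_v$.

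Let $Z:=\ker(\loc)$, and let $\bar Z$ be its image in $H^1_S(F,V)$.

\begin{lemma}\label{norm-lemma}
We have $\bar Z\subset\Sel(F,V)$, and $m_n\leq\dim\bar Z$ for all large $n$ (of the chosen parity, if $p$ is supersingular).
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{ord-eq} or from Proposition \ref{col-prop}. Write $\phi:=\Phi_n(1+X)$. For large $n$, multiplication by $\phi$ is injective on the finitely generated $R$-modules $H^2_S(F,T\otimes\Lambda_\rho)[1/p]$, $\coker(\loc)$ and $Z$.

The first injectivity gives $H^1_S(F,V\otimes W_n)=H/\phi H$. Under this identification, $\Sel(F,V\otimes W_n)$ is the kernel of $H/\phi H\to Y/\phi Y$. In the supersingular case this is Proposition \ref{col-prop}. In the ordinary case it follows from \eqref{ord-eq}, since $Y/\phi Y$ injects into $\bigoplus_vH^1(F_v,V'\otimes W_n)$. By the second injectivity this kernel is the image of $Z/\phi Z$, and by the third $m_n\leq\rank_RZ$.

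The module $Y$ has no $X$-torsion; in the ordinary case this is because $H^0(F_v,V')=0$. Hence the maps $Z/XZ\to H/XH\to H^1_S(F,V)$ are injective, and $\rank_RZ\leq\dim\bar Z$.
\end{proof}

\subsection{Descent to $\Q$ modulo $X^2$}

Since $s(F)=r$, restriction identifies $\Sel(\Q,V)$ with $\Sel(F,V)$. We may thus view $\bar Z$ inside $\Sel(\Q,V)$. In the supersingular case put
\[ A_\pm:=\sum_{\epsilon_v=\pm}a_v. \]

\begin{proposition}\label{cores-prop}
Every $x\in\bar Z$ is the reduction of a class $\tilde x\in H^1_S(\Q,V\otimes D_\kappa)$ such that $\Col^\pm(\tilde x)=0$ in the ordinary case, and
\[ A_+\Col^+(\tilde x)+A_-\Col^-(\tilde x)=0 \]
in the supersingular case.
\end{proposition}

\begin{proof}
Let $I:=\Ind_F^\Q D_\rho$ and $I_0:=\Ind_F^\Q\Q_p$, so that $I/XI\simeq XI\simeq I_0$. The invariant line $\Q_p\subset I_0$ is a direct summand. Let $J\subset I$ be its inverse image, so that $I/J=I_0/\Q_p$. Let $\pi:J\to D$ be the quotient of $J$ by the kernel of the sum map $XI\simeq I_0\to\Q_p$.

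If $g_i$ are representatives for $G_\Q/G_F$, then $J$ is spanned by $XI$ and $j:=\sum_ig_i\otimes1$. For $g\in G_\Q$ write $gg_i=g_{i'}h_i$ with $h_i\in G_F$. Then
\[ gj=j+\sum_ig_{i'}\otimes\rho(h_i)X,\qquad\sum_i\rho(h_i)=\rho(\Ver g)=A(\rho)\kappa(g). \]
Hence $D=D_{A(\rho)\kappa}$, with $\pi(j)=1$. Because $A(\rho)\neq0$, the map $1\mapsto1$, $X\mapsto X/A(\rho)$ is an isomorphism $D\simeq D_\kappa$. By naturality it suffices to construct $\tilde x$ with coefficients in $V\otimes D$.

Lift $x$ to $Z$ and reduce modulo $X^2$. This gives a class
\[ \xi\in H^1_S(F,V\otimes D_\rho)=H^1_S(\Q,V\otimes I). \]
Its image in $H^1_S(\Q,V\otimes I_0)$ comes from $x$ through $\Q_p\subset I_0$. So $\xi$ maps to zero in $H^1_S(\Q,V\otimes I/J)$, and is the image of some $w\in H^1_S(\Q,V\otimes J)$. As $\Q_p$ is a direct summand of $I_0$, the map $J\to\Q_p$ sends $w$ to $x$. Therefore $\tilde x:=\pi(w)$ reduces to $x$. It remains to examine $\tilde x$ at $p$.

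Suppose that $p$ is ordinary. The image of $\xi$ in $H^1(\Q_p,V'\otimes I)$ is zero. The group $H^0(\Q_p,V'\otimes I/J)$ is a direct summand of $\bigoplus_vH^0(F_v,V')=0$. Hence the image of $w$ in $H^1(\Q_p,V'\otimes J)$ is zero, and so is that of $\tilde x$ in $H^1(\Q_p,V'\otimes D)$.

Suppose that $p$ is supersingular. Over $\Q_p$ we have $I=\bigoplus_{v|p}D_{\rho_v}$, so $I$, $J$ and $D$ are representations of $G$. The localization of $\xi$ is a tuple $(\xi_v)$, where each $\xi_v$ reduces to the localization of $x$ and $\Col^{\epsilon_v}(\xi_v)=0$. Now $\gamma-1$ acts on $D_{\rho_v}$ as $a_vX$, so part (2) of Proposition \ref{col-prop} gives
\[ \Col^+(\xi_v)-\Col^-(\xi_v)=a_v\Theta(x)X. \]
Thus
\[ \bigl(\Col^+(\xi_v),\Col^-(\xi_v)\bigr)=\begin{cases}\bigl(0,\,-a_v\Theta(x)X\bigr)&\text{if $\epsilon_v=+$},\\[1mm]\bigl(a_v\Theta(x)X,\,0\bigr)&\text{if $\epsilon_v=-$}.\end{cases} \]
By naturality for $J\subset I$, the element $\Col^\pm(w)\in J$ is the tuple $(\Col^\pm(\xi_v))_v$. It lies in $XI$, on which $\pi$ is the sum map. By naturality for $\pi$,
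\[ \Col^+(\tilde x)=A_-\Theta(x)X,\qquad\Col^-(\tilde x)=-A_+\Theta(x)X. \]
The required relation follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{general-thm}}

Suppose that $\bar Z$ contains some $x\neq0$, and apply Proposition \ref{deform-prop} to the class $\tilde x$ of Proposition \ref{cores-prop}. In the ordinary case we get $c^\pm=0$, contrary to Assumption \ref{ass1}. So $\bar Z=0$, and Lemma \ref{norm-lemma} gives (1).

In the supersingular case we get $x\in\Q_pz_0$ and $A_+c^++A_-c^-=0$. Hence $\dim\bar Z\leq1$, and $\bar Z=0$ unless this equation holds. The pair $(A_+,A_-)$ equals $(A_0,A_1)$ for even $n$ and $(A_1,A_0)$ for odd $n$. Lemma \ref{norm-lemma} now gives (2). \qed

\section{Applications to Selmer and Mordell--Weil groups}

We return to imaginary quadratic fields and prove the theorems of the introduction.

\subsection{Growth numbers}

\begin{theorem}\label{K-thm}
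Suppose that Assumption \ref{ass1} holds and that $L(E^K,1)\neq0$. Let $K_\infty\neq K^{\rm ac}$ be a $\Z_p$-extension of $K$. If $p$ is ordinary, then $s(K_n)$ is bounded. If $p=\p\bar\p$ is supersingular and split in $K$, then the following hold.
\begin{enumerate}
\item For large $n$ we have $m_n\leq1$, and $m_n=0$ for all large $n$ of at least one parity.
\item If $c^+c^-\neq0$, then $s(K_n)$ is bounded unless $\ord_p(c^+/c^-)$ is odd and $(a_\p:a_{\bar\p})$ is one of $(c^-:-c^+)$ and $(-c^+:c^-)$.
\end{enumerate}
In particular, under Assumption \ref{ass2} statement \eqref{M} holds in both cases.
\end{theorem}

\begin{proof}
By \cite{Kato}, the group $\Sel_{p^\infty}(E^K/\Q)$ is finite, so $s(K)=r$. By \S\ref{slopes-subsec}, $A(\rho)\neq0$. Thus Theorem \ref{general-thm} applies, and it settles the ordinary case.

In the supersingular case write $a:=a_\p$ and $b:=a_{\bar\p}$; then $a+b\neq0$ by \eqref{A-eq}. There are two possibilities:
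\begin{itemize}
\item[(i)] $ab=0$ or $\ord_p(a/b)$ is even, and then $\{A_0,A_1\}=\{a+b,0\}$;
\item[(ii)] $ab\neq0$ and $\ord_p(a/b)$ is odd, and then $\{A_0,A_1\}=\{a,b\}$.
\end{itemize}
In both cases $A_0^2\neq A_1^2$. Since $(c^+,c^-)\neq(0,0)$, the two equations of Theorem \ref{general-thm} cannot hold together, which proves (1).

Now let $c^+c^-\neq0$. If $s(K_n)$ is unbounded, one of the two equations holds. This is impossible in case (i). In case (ii) it says that $ac^++bc^-=0$ or $bc^++ac^-=0$, and then $\ord_p(c^+/c^-)=\pm\ord_p(a/b)$ is odd. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{half-intro}]
The curves $E$ and $E^K$ are isomorphic over $K$ and over $\Q_p$. Interchanging them if necessary, we may assume that $L(E,s)$ has a simple zero at $s=1$ and that $L(E^K,1)\neq0$. By the theorems of Gross--Zagier and Kolyvagin, $\rank E(\Q)=r=1$. Assumption \ref{ass1} then holds by Proposition \ref{rank-one-prop}. Part (1) of Theorem \ref{K-thm} and \eqref{jump-eq} give the first assertion, as well as
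\[ s(K_n)\leq\sum_{\substack{1\leq j\leq n\\ j\equiv n\ (2)}}(p^j-p^{j-1})+O(1)=\frac{p^{n+1}}{p+1}+O(1).\qedhere \]
\end{proof}

\begin{corollary}\label{density-coro}
Suppose that $(E,p)$ satisfies Assumption \ref{ass2}. Order by discriminant the imaginary quadratic fields $K$ such that $E^K$ has root number $+1$ and, if $p$ is supersingular, $p$ splits in $K$. Then \eqref{M} holds for all of them outside a set of density zero.
\end{corollary}

\begin{proof}
By \cite{OAI}, the quadratic twists of $E$ of analytic rank $0$ and those of analytic rank $1$ each have density $1/2$. So the twists with root number $+1$ and vanishing central value have density zero. Apply Theorem \ref{K-thm}.
\end{proof}

If $E/\Q$ has root number $-1$, the fields in Corollary \ref{density-coro} include all those satisfying the modified Heegner hypothesis of \cite{LV}.

\begin{remark}
The following examples rest on existing computations, which we have not repeated. For the rank one curve $y^2+y=x^3-x$ of conductor $37$, the tables \cite{LMFDB} give $\mu^\pm=0$ and $\lambda^\pm=1$ at the supersingular primes $17$ and $19$. At ordinary primes, Stein and Wuthrich verify the condition of Remark \ref{check-rem} for many curves of rank at least $2$ (\cite{SW}).
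\end{remark}

\subsection{The $\Z_p^2$-extension}

\begin{proof}[Proof of Theorem \ref{exact-intro}]
Let $\gamma_1,\gamma_2\in\Gal(\tilde K/K)$ be the images of $\gamma$ at $\p$ and $\bar\p$. As $p$ does not divide the class number, they form a $\Z_p$-basis. So $\Lambda_2:=\Z_p[\![\Gal(\tilde K/K)]\!]$ equals $\Z_p[\![Y_1,Y_2]\!]$ with $Y_i:=\gamma_i-1$. Let $\m$ be its maximal ideal. The cyclotomic quotient is given by $Y_1=Y_2=X$, and the anticyclotomic quotient by the vanishing of $\sigma:=\gamma_1\gamma_2-1$.

Consider the cohomology of $T\otimes\Lambda_2$ over $K$, with ramification allowed only at the primes dividing $Np$. Since $E(K)[p]=0$, it is computed by a complex $P^1\to P^2$ of finite free $\Lambda_2$-modules in degrees $1$ and $2$, compatibly with base change (\cite[Ch.~4]{NekSC}). The Euler characteristic formula gives $\rank P^1=\rank P^2+2$. By \eqref{base-eq}, localization at $v\,|\,p$ is represented by a map $P^1\to\bH\otimes_\Omega\Lambda_2$. Combining the differential with $\Col^\epsilon$ at $\p$ and $\Col^\delta$ at $\bar\p$, we obtain square matrices
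\[ M^{\epsilon\delta}:P^1\longrightarrow P^2\oplus\Lambda_2^2,\qquad\Delta^{\epsilon\delta}:=\det M^{\epsilon\delta}. \]
If a character $\chi$ of finite order is $\epsilon$-admissible at $\p$ and $\delta$-admissible at $\bar\p$, then
\begin{equation}\label{ker-eq}
\Sel(K,V\otimes\chi)=\ker M^{\epsilon\delta}(\chi).
\end{equation}
By part (2) of Proposition \ref{col-prop},
\begin{equation}\label{cong-eq}
M^{+\delta}\equiv M^{-\delta}\pmod{Y_1},\qquad M^{\epsilon+}\equiv M^{\epsilon-}\pmod{Y_2}.
\end{equation}

On the cyclotomic quotient, the cokernel of $M^{\epsilon\epsilon}$ is an extension of the global $H^2$ by the cokernel of $(\Col^\epsilon,\Col^\epsilon)$ on the global $H^1$. The local $H^2$ vanish, because $E(K_v)[p]=0$ for all $v\,|\,Np$. So the global $H^2$ is the dual of the fine Selmer group. Decomposing under $\Gal(K/\Q)$ and applying Lemma \ref{kob-lemma} to $E$ and $E^K$, we find
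\[ \Delta^{\epsilon\epsilon}(X,X)\in f^\epsilon_Ef^\epsilon_{E^K}\Lambda^\times=X\Lambda^\times. \]
Hence $\Delta^{\epsilon\epsilon}\notin\m^2$, and the common reduction of the four matrices modulo $\m$ has corank at most one. By \eqref{ker-eq}, every $\Sel(K,V\otimes\chi)$ has dimension at most one. Also $s(K)=1$, since $\Delta^{\epsilon\epsilon}(0,0)=0$.

Now $s(K)$ is odd, $p$ splits in $K$, and $K^{\rm ac}/K$ is unramified at the primes of bad reduction. Under these conditions, \cite[Theorem B]{MR} gives $s(F)\geq[F:K]$ for each layer $F$ of $K^{\rm ac}$. So $\Sel(K,V\otimes\chi)$ has dimension exactly one for every anticyclotomic $\chi$. In particular $\Delta^{\epsilon\epsilon}$ vanishes at infinitely many anticyclotomic characters, and is therefore divisible by $\sigma$. As it is not in $\m^2$,
\[ \Delta^{\epsilon\epsilon}\in\sigma\Lambda_2^\times. \]
By \eqref{cong-eq}, $\Delta^{+-}(Y_1,0)=\Delta^{++}(Y_1,0)$ is $Y_1$ times a unit, and $\Delta^{+-}(0,Y_2)=\Delta^{--}(0,Y_2)$ is $Y_2$ times a unit. Thus
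\[ \Delta^{+-}=u_1Y_1+u_2Y_2\qquad\text{with }u_1,u_2\in\Lambda_2^\times, \]
and $\Delta^{-+}$ has the same form.

Let $\chi$ be a character of finite order that is not anticyclotomic. If its levels at $\p$ and $\bar\p$ have the same parity, then $\Sel(K,V\otimes\chi)=0$ because $\chi(\sigma)\neq0$. Otherwise $\chi(\gamma_1)$ and $\chi(\gamma_2)$ have different orders, so $\chi(Y_1)$ and $\chi(Y_2)$ have different absolute values. Then neither mixed determinant vanishes at $\chi$, and again $\Sel(K,V\otimes\chi)=0$. Consequently $s(F)$ is the number of anticyclotomic characters of $\Gal(F/K)$, which is $[F\cap K^{\rm ac}:K]$.
\end{proof}

\subsection{Mordell--Weil groups}

\begin{corollary}
In the situation of Theorem \ref{main}, suppose that $E$ has no complex multiplication. Then $E(K_\infty)$ is finitely generated for every $\Z_p$-extension $K_\infty\neq K^{\rm ac}$ of $K$.
\end{corollary}

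\begin{proof}
By Serre's open image theorem the torsion subgroup of $E(K_\infty)$ is finite, say of order $t$. Since $\rank E(K_n)\leq s(K_n)$, there is a layer $K_n$ of maximal rank. For $P\in E(K_\infty)$ and $g\in\Gal(K_\infty/K_n)$, the point $gP-P$ is torsion. Hence multiplication by $t$ maps $E(K_\infty)$ into $E(K_n)$, with finite kernel.
\end{proof}

\end{document}
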